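\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Perturbation theory at the binding threshold]{Perturbation theory at the binding threshold\\ and the number of critical charges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how often an $N$-electron ion can pass between binding and unbinding as the nuclear charge varies. We prove that every transition at which the remaining ion is negatively charged is isolated. In particular, the critical charges of an atom can accumulate only at integers. This follows from a version of Rellich's theorem at the bottom of the essential spectrum: the formal perturbation series at the threshold decide exactly which states are bound. Any number of electrons may reach the threshold together, and no non-degeneracy is assumed. We also show that, for a spherically symmetric extended nucleus, the set of couplings at which $N$ electrons are bound can have $\lfloor N/2\rfloor$ components.
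\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $N$ electrons in the field of a fixed nucleus of charge $Z>0$. After a change of the length scale their Hamiltonian is $Z^2$ times
\begin{equation}\label{eq:ham}
H_U^{(N)}=\sum_{i=1}^N\big(p_i^2-v(x_i)\big)+U I\,,\qquad I=\sum_{i<j}\frac1{|x_i-x_j|}\,,
\end{equation}
where $U=1/Z$, $p_i=-{\rm i}\nabla_i$ and $v(x)=1/|x|$. More generally, we allow $v=\nu*|x|^{-1}$ with a compactly supported positive measure $\nu$ of total mass $z>0$. This includes molecules and extended nuclei. The word \emph{atom} is reserved for $\nu=\delta_0$. The operator acts in $\bigwedge^NL^2(\R^3;\C^q)$, with any number $q\ge1$ of spin states, and its domain consists of the $H^2$ functions in this space.

Let $E_U^{(N)}$ be the bottom of the spectrum, with $E_U^{(0)}=0$. By the HVZ theorem \cite{CFKS} the essential spectrum starts at $E_U^{(N-1)}$. As in \cite{BFLS} we put
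$$
\cU^{(N)}=\big\{U>0:\ E^{(N)}_U<E^{(N-1)}_U\big\}
$$
and call its boundary $\cU_c^{(N)}$ in $(0,\infty)$ the set of critical couplings. Zhislin's theorem \cite{Zh} says that $U\in\cU^{(N)}$ if $(N-1)U<z$. In the other direction, Lieb \cite{Li} proved that an atom has no ground state if $N\ge2Z+1$, and a recent preprint \cite{OAI} shows that strict binding implies $N\le Z+C$ for $Z\ge1$.

Much of the rigorous work on the transition concerns the ground state at a critical coupling $U_c$. Its existence was proved for two electrons in \cite{HOS}, see also \cite{FLS}, and by Gridnev \cite{Gr} for critical charges in $(N-2,N-1)$. Bellazzini, Frank, Lieb and Seiringer \cite{BFLS} proved it for atoms under the condition
\begin{equation}\label{eq:cond}
(N-K)\,U_c>z\,,
\end{equation}
where $K$ is the largest integer with $E^{(N-K)}_{U_c}=E^{(N)}_{U_c}$. The decay of this state is studied in \cite{HJL1,HJL2}, and the case $(N-1)U_c=z$ for bosons in \cite{Go}.

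Little is known about the set $\cU_c^{(N)}$ itself. The authors of \cite{BFLS} expect that for atoms it is a single point, and they leave this as an open question. For $N=2$ this follows from monotonicity in $U$. For $N\ge3$ the threshold $E_U^{(N-1)}$ moves as well, and we know of no earlier result for general $N$ which excludes even a Cantor set. Analytic perturbation theory does not apply, since the eigenvalue touches the essential spectrum. Indeed, numerical work indicates an essential singularity of the energy at $U_c$ already for two electrons \cite{BFHM,Kar}.

Our first result is that transitions are nevertheless isolated.

\begin{thm}[Transitions are isolated]\label{isolated}
Let $N\ge2$ and let $U_c\in\cU^{(N)}_c$ satisfy \eqref{eq:cond}. Then $U_c$ is an isolated point of $\cU_c^{(N)}$. On each side of $U_c$ the binding energy $E_U^{(N-1)}-E_U^{(N)}$ either vanishes near $U_c$, or it equals $(c+o(1))|U-U_c|^m$ with $c>0$ and an integer $m\ge1$.
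\end{thm}

By Zhislin's theorem one always has $(N-K)U_c\ge z$. Hence $\cU_c^{(N)}$ can accumulate only at the points $z,z/2,\dots,z/(N-1)$. For an atom, \emph{every compact set of non-integer charges contains only finitely many critical charges}.

Theorem \ref{isolated} comes from a description of all eigenvalues near a transition. To state it, fix a coupling $U_c>0$ for which $K\ge1$ and \eqref{eq:cond} holds. It need not be critical. Fix a sign $\sigma=\pm1$ and write
$$
n=N-K\,,\quad E_*=E_{U_c}^{(N)}\,,\quad H_k(t)=H^{(k)}_{U_c+\sigma t}\,,\quad E_k(t)=E^{(k)}_{U_c+\sigma t}\,.
$$
For $n\le k\le N$ the operator $A_k=H_k(0)-E_*$ is non-negative. Let $\cE_k$ be its kernel and $\Pi_k$ the orthogonal projection onto $\cE_k$. With $\rho=\langle x\rangle=(1+|x|^2)^{1/2}$ we set $\|u\|_*=\|\rho u\|_{H^2}$, and we denote by $\cS$ the space of all $u$ such that $e^{\beta\sqrt\rho}u\in H^2$ for some $\beta>0$.

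Real formal power series in $t$ are ordered by the sign of the first non-zero coefficient of their difference. A \emph{sector} is a set $\{0<|t|<t_0,\ |\arg t|<\vartheta\}$. The numbers $t_0,\vartheta>0$ may decrease from one occurrence to the next.

\begin{thm}[Rellich's theorem at threshold]\label{rellich}
The following holds for $n\le k\le N$.
\begin{enumerate}
\item[(i)] $\cE_k$ is a finite-dimensional subspace of $\cS$, possibly zero. There are formal power series $\hat\lambda_{k,a}$ with real coefficients and $\hat\phi_{k,a}$ with coefficients in $\cS$ such that $H_k(t)\hat\phi_{k,a}=\hat\lambda_{k,a}\hat\phi_{k,a}$, and such that the constant terms $\phi^0_{k,a}$ form an orthonormal basis of $\cE_k$.

\item[(ii)] Let $\hat E_k$ be the smallest of the series $\hat\lambda_{j,a}$ with $n\le j\le k$. Then $E_k(t)$ extends holomorphically to a sector and has the asymptotic series $\hat E_k$ there. For $k>n$, one has $E_k(t)=E_{k-1}(t)$ for all small $t>0$ if and only if $\hat E_k=\hat E_{k-1}$.

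\item[(iii)] Let $k>n$. For every $a$ with $\hat\lambda_{k,a}\le\hat E_{k-1}$ there is an eigenvalue $\lambda_{k,a}(t)$ of $H_k(t)$, holomorphic in a sector, with asymptotic series $\hat\lambda_{k,a}$ and with an eigenfunction satisfying $\|\phi_{k,a}(t)-\phi_{k,a}^0\|_*=O(t)$. For small $t>0$ these are all the eigenvalues in $(-\infty,E_{k-1}(t)]$, counted with multiplicity. Two of the functions $\lambda_{k,a}$, $E_{k-1}$ coincide whenever their series do.
\end{enumerate}
\end{thm}

The main point is that there is no binding and no level splitting beyond all orders of perturbation theory. An asymptotic expansion alone would leave room for a binding energy such as $e^{-1/\sqrt t}\max\{\sin(1/t),0\}$.

In the class \eqref{eq:ham} one cannot replace `isolated' by `unique', even for radial $v$. Stronger repulsion between the electrons can restore binding, and it can do so many times.

\begin{thm}[Many transitions]\label{many}
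For every $N\ge4$ and $q\ge1$ there is a measure $\nu$, consisting of a point charge and $N-2$ uniformly charged spheres centered at it, such that $\cU^{(N)}$ has at least $\lfloor N/2\rfloor$ connected components.
\end{thm}

\begin{remark}
We do not decide whether the critical charge of a point nucleus is unique. Theorem \ref{many} shows that a proof would have to use more than spherical symmetry and the positivity of $\nu$. We also do not treat equality in \eqref{eq:cond}, where the remaining system is neutral and there is no Coulomb barrier for a single extra electron. For atoms, \cite{OAI} bounds the number of integer charges at which this can matter independently of $N$.
\end{remark}

\begin{remark}
Simon \cite{Si} related linear absorption of an eigenvalue to the presence of an eigenfunction at threshold, and Klaus and Simon \cite{KS} obtained threshold expansions for short-range potentials. Closest to our setting is the work of Skibsted and Wang \cite{SW}. For a fixed Hamiltonian they prove Gevrey estimates for the resolvent at a lowest two-cluster threshold with a repulsive tail. Here the coupling varies, and for $K\ge2$ the clusters may themselves be at threshold. Moreover, Gevrey estimates do not determine a function from its series.
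\end{remark}

\begin{remark}
If $\cE_N=\{0\}$, then by (ii) no coupling near $U_c$ belongs to $\cU^{(N)}$. Thus Theorem \ref{rellich} contains the existence theorem of \cite{BFLS}.
\end{remark}

\section{Strategy of the proof}

We show that all energies belong to a class of functions which are determined by their asymptotic series. The class is suggested by the following picture. A decay channel which lies an amount $t^m$ above the energy opens when $\arg t$ reaches $\pm\pi/m$. To escape through it an electron must cross a Coulomb barrier of length $|t|^{-m}$, which costs a factor $\exp(-c|t|^{-m/2})$. In the variable $w=t^{-m/2}$ this is an error $e^{-c|w|}$ on the boundary of a half-plane, and such a bound is just strong enough for a uniqueness theorem. Different channels may have different $m$, so the argument has to be repeated.

We call the numbers $1,\frac76,2,\frac{13}6,3,\dots$ \emph{levels}, and we write $s_-$ for the level preceding $s$. Put $\Sigma_1=\C\setminus\{0\}$ and
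$$
\Sigma_s=\big\{t\ne0:\ s_-|\arg t|<\pi-|t|^{s-s_-}\big\}\qquad\text{for }s>1\,.
$$
All functions of $t$ are considered only for small $|t|$, where the meaning of small may depend on $s$. The symbol $O_s$ denotes a quantity bounded by $C\exp(-c|t|^{-s/2})$ for some $c,C>0$.

A function $f=f_\infty$, holomorphic in a sector $\Sigma_\infty$, belongs to the class $\cQ$ if for every level $s$ there is a $C^1$ function $f_s$ on $\Sigma_s$ such that
\begin{enumerate}
\item[(Q1)] $\bar\partial f_s=O_s$;
\item[(Q2)] $f_s-f_{s'}=O_s$ on $\Sigma_s\cap\Sigma_{s'}$ whenever $s<s'\le\infty$;
\item[(Q3)] all $f_s$, $s\le\infty$, have one and the same asymptotic power series $\hat f\in\C[[t]]$ as $t\to0$ in $\Sigma_s$.
\end{enumerate}
It is immediate that $\cQ$ is an algebra which contains the functions holomorphic at $0$ and is invariant under $f\mapsto\overline{f(\bar t)}$. If $f\in\cQ$, then $f/t\in\cQ$ when $\hat f(0)=0$, and $1/f\in\cQ$ otherwise. We call $f$ real if it is real for $t>0$.

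\begin{lem}[Uniqueness lemma]\label{unique}
If $f\in\cQ$ and $\hat f=0$, then $f=0$.
\end{lem}

This is a borderline form of the relative Watson lemma of Malgrange and Ramis \cite{MR}. It is close in spirit to Ilyashenko's Phragm\'en--Lindel\"of theorem for cochains \cite{Il}, and the formulation through $\bar\partial$ follows Dyn'kin \cite{Dy}. We give a proof in Section \ref{sec:unique}.

The second ingredient reduces the eigenvalue problem to a matrix with entries in $\cQ$. It refers to the series of Theorem \ref{rellich}(i), which are constructed independently in Section \ref{sec:red}.

\begin{lem}[Reduction to a matrix]\label{reduction}
Let $n<k\le N$ and let $e\in\cQ$ with $\hat e(0)=E_*$. Assume that for every $n\le j<k$ and every $a$ one of the following holds.
\begin{enumerate}
\item[(A)] $\hat\lambda_{j,a}\ne\hat e$, and the first non-zero coefficient of $\hat\lambda_{j,a}-\hat e$ is positive.
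\item[(B)] $\hat\lambda_{j,a}=\hat e$, the function $e$ is real, and for $t$ in a sector there is a solution of $H_j(t)\phi(t)=e(t)\phi(t)$ with $\|\phi(t)-\phi^0_{j,a}\|_*=O(t)$.
\end{enumerate}
Then for $t$ in a sector there are linear maps $\Psi(t):\cE_k\to H^2$ and $G(t):\cE_k\to\cE_k$ such that
\begin{equation}\label{eq:PsiG}
(H_k(t)-e(t))\Psi(t)=G(t)\,,\qquad\|\Psi(t)\varphi-\varphi\|_*\le C|t|\,\|\varphi\|\,.
\end{equation}
In the basis $\phi^0_{k,a}$ the entries of $G$ belong to $\cQ$, and
\begin{equation}\label{eq:factor}
X\hat G=\diag\big(\hat\lambda_{k,a}-\hat e\big)\,Y
\end{equation}
with formal matrix series $X,Y=1+O(t)$. If $e$ is real and $t>0$ is small, then every eigenfunction $\psi$ of $H_k(t)$ with eigenvalue at most $e(t)$ satisfies
\begin{equation}\label{eq:mass}
\|\psi\|\le C\|\Pi_k\psi\|\,.
\end{equation}
Finally, let $e=p(t)+t^M\xi$ with a polynomial $p$ and $|\xi|<2$, and suppose that \emph{(A)} always holds, with a coefficient of order less than $M$. Then $G$ and its extensions $G_s$ are holomorphic in $\xi$, the bounds in \emph{(Q1)--(Q3)} are uniform in $\xi$, and the coefficients of $X$ and $Y$ are polynomials in $\xi$.
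\end{lem}

With these two lemmas at hand we can give the

\begin{proof}[Proof of Theorem \ref{rellich}(ii) and (iii)]
We use induction on $k$ and show in addition that $E_k$ and the $\lambda_{k,a}$ are real elements of $\cQ$. For $k=n$ the eigenvalue $E_*$ is isolated and of finite multiplicity. By Rellich's theorem \cite{Ka} all series in (i) can then be taken to be convergent, and they represent eigenvalues and eigenfunctions. The estimate in the norm $\|\cdot\|_*$ follows from the usual Combes--Thomas argument. Now let $k>n$.

\emph{Step 1.} The function $e=E_{k-1}$ satisfies the hypothesis of Lemma \ref{reduction}. Indeed, $\hat\lambda_{j,a}\ge\hat E_{k-1}$ for $j<k$. In the case of equality the induction hypothesis provides an eigenvalue $\lambda_{j,a}\in\cQ$ with this series. It equals $E_{k-1}$ by Lemma \ref{unique}, so (B) holds.

\emph{Step 2.} Let $\hat\lambda<\hat E_{k-1}$ occur $d\ge1$ times among the $\hat\lambda_{k,a}$. We claim that $\hat\lambda$ is the series of a real $e\in\cQ$. Choose $M$ larger than the order of every non-zero series $\hat\lambda_{j,a}-\hat\lambda$ with $n\le j\le k$. Write $\hat\lambda=p+t^M\hat\xi$, where $p$ is a polynomial and $\hat\xi=O(t)$. Apply Lemma \ref{reduction} to $p+t^M\xi$ and put $g(t,\xi)=\det G$. By \eqref{eq:factor},
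$$
\hat g=t^{l}(\xi-\hat\xi)^d\,(c_0+O(t))
$$
for an integer $l$ and a constant $c_0\ne0$, and the coefficients of the last factor are polynomials in $\xi$. Hence $\partial_\xi g/g$ belongs to $\cQ$, uniformly for $|\xi|=1$. Therefore
$$
e(t)=p(t)+\frac{t^M}{2\pi{\rm i}\,d}\oint_{|\xi|=1}\xi\,\frac{\partial_\xi g(t,\xi)}{g(t,\xi)}\,d\xi
$$
is in $\cQ$, and termwise integration gives $\hat e=\hat\lambda$. Averaging $e(t)$ with $\overline{e(\bar t)}$ makes it real. This function satisfies (A) for all $j<k$.

\emph{Step 3.} Let $e$ be one of the functions from Steps 1 and 2. Let $\mathcal A$ be the set of $a$ with $\hat\lambda_{k,a}=\hat e$, and suppose that $d=|\mathcal A|\ge1$. By \eqref{eq:factor}, all minors of $\hat G$ of size $\dim\cE_k-d+1$ vanish. By Lemma \ref{unique} so do those of $G(t)$. Thus $\dim\ker G(t)\ge d$.

If $G(t)\varphi=0$, then \eqref{eq:factor}, truncated at a high order, shows that the coordinates of $\varphi$ obey $|\varphi_a|\le C|t|\,\|\varphi\|$ for $a\notin\mathcal A$. The projection onto the coordinates in $\mathcal A$ is therefore injective on $\ker G(t)$, hence bijective. So for each $a\in\mathcal A$ the kernel contains a vector $\varphi=\phi^0_{k,a}+O(t)$. By \eqref{eq:PsiG} we can take $\lambda_{k,a}=e$ and $\phi_{k,a}(t)=\Psi(t)\varphi$. These eigenfunctions are linearly independent for small $t$.

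\emph{Step 4.} Suppose that for some small $t>0$ we have missed an eigenvalue $e'\le E_{k-1}(t)$. Then it has a normalized eigenfunction $\psi$ orthogonal to those of Step 3. This gives $\langle\phi^0_{k,a},\psi\rangle=O(t)$ if $\hat\lambda_{k,a}\le\hat E_{k-1}$. For the remaining $a$ let $\lambda^M$ and $\phi^M$ be the Taylor polynomials of $\hat\lambda_{k,a}$ and $\hat\phi_{k,a}$ of a high degree $M$. Then
$$
(\lambda^M(t)-e')\langle\phi^M(t),\psi\rangle=O(t^{M+1})\qquad\text{and}\qquad\lambda^M(t)-e'\ge ct^M\,.
$$
Hence $\|\Pi_k\psi\|=O(t)$, which contradicts \eqref{eq:mass} for $e=E_{k-1}$. Together with Lemma \ref{unique} this proves (iii).

By the HVZ theorem, $E_k(t)$ is the minimum of $E_{k-1}(t)$ and the $\lambda_{k,a}(t)$. By Lemma \ref{unique}, real elements of $\cQ$ are ordered for small $t>0$ exactly as their series are. This proves (ii).
\end{proof}

Theorem \ref{isolated} follows from (ii) with $k=N$, applied for both signs $\sigma$.

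Lemma \ref{reduction} rests on a version of the operator inequality of \cite{BFLS} for complex couplings. We prove it in Section \ref{sec:opineq}, using the partition of unity from Section \ref{sec:ims}, and we apply it in Section \ref{sec:red}. Theorem \ref{many} is proved in Section \ref{sec:many}.

\section{A partition of unity}\label{sec:ims}

The following smooth partition serves the same purpose as the one in \cite{BFLS}. Since we need no explicit constants, it can be obtained by compactness. Write $W_j=\sum_{i\ne j}|x_i-x_j|^{-1}$.

\begin{prop}[Partition of unity]\label{partition}
Let $1\le n<k$ and $0<\eta<(k+n-1)/2$. For $R\ge1$ there are smooth real functions $\Lambda_\alpha$ on $\R^{3k}$ with $\sum_\alpha\Lambda_\alpha^2=1$, where $\alpha$ is $0$, an index $1\le j\le k$, or a set $J$ of $k-n+1$ indices, with the following properties.
\begin{itemize}
\item $\Lambda_0=1$ for $|x|\le R$ and $\Lambda_0=0$ for $|x|\ge2R$.
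\item On $\supp\Lambda_j$ one has $|x_j|\ge c|x|$ and $W_j\ge\eta/|x_j|$.
\item On $\supp\Lambda_J$ one has $|x_i|\ge c|x|$ for all $i\in J$.
\item $|\nabla\Lambda_\alpha|\le C\rho^{-1}$ and $|\Delta\Lambda_\alpha|\le C\rho^{-2}$.
\end{itemize}
The constants do not depend on $R$, and the family is covariant under permutations of the particles.
\end{prop}

\begin{proof}
The open cones $\{x_j\ne0,\ |x_j|W_j>\eta\}$ and $\{x_i\ne0\text{ for all }i\in J\}$ cover the unit sphere. Indeed, if $x$ lies in no cone of the second kind, then at least $n$ particles are at the origin. By the triangle inequality a particle $j$ of maximal distance then has $|x_j|W_j\ge n+(k-1-n)/2$.

Choose smooth non-negative functions on the sphere, compactly supported in these cones and without a common zero. Symmetrize the family, divide by the square root of the sum of squares, and extend homogeneously of degree zero. Finally multiply by a radial quadratic partition of unity on the scale $R$.
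\end{proof}

We write $u_\alpha=\Lambda_\alpha u$ for anti-symmetric $u$ and record three consequences for large $R$. First, the IMS formula \cite{CFKS}, which holds also for complex potentials, has the localization error
\begin{equation}\label{eq:imserr}
\sum_\alpha|\nabla\Lambda_\alpha|^2\le\frac{C}{R\rho}\,.
\end{equation}
Second, since $\nu$ has compact support,
\begin{equation}\label{eq:far}
v(x_j)\le\frac{z+C/R}{|x_j|}\qquad\text{on }\supp\Lambda_j\,.
\end{equation}
Third, $u_J$ is anti-symmetric in the $n-1$ particles outside $J$. Dropping the positive terms which involve the other particles we get
\begin{equation}\label{eq:gap}
\langle u_J,H_U^{(k)}u_J\rangle\ge\big(E_U^{(n-1)}-C/R\big)\|u_J\|^2\,.
\end{equation}

\section{An operator inequality for complex couplings}\label{sec:opineq}

For complex $t$ the numerical range of $H_k(t)$ is too large for our purpose, because the eigenfunctions of the smaller ions vary with $t$. We correct for this with a multiplier $\cM=1+O(t)$, built up one electron at a time. Scalar products are linear in the second argument.

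The quantity to be controlled is
$$
[u]^2=\int\rho^{-1}\Big(|u|^2+\sum_i\langle x_i\rangle|\nabla_iu|^2\Big)\,dx\ \le\ \|u\|_{H^1}^2\,.
$$
For an operator $T$ let $\tn T$ be the supremum of its norms in $L^2(h\,dx)$ over the weights
$$
h=1\,,\qquad h=(r^2+|x|^2)^{-1/2}\ \ (r\ge1)\,,\qquad h=\sum_i|x_i-y|^{-1}\ \ (y\in\R^3)\,.
$$
If one particle is frozen, each of these weights becomes a positive combination of such weights in the other particles. Hence a bound on $\tn T$ persists when a spectator particle is added. Moreover,
\begin{equation}\label{eq:rankone}
\tn{\,\phi\,\langle\psi,\cdot\,\rangle}\le C\|\phi\|_*\|\psi\|_*\,.
\end{equation}
For the last weight this follows from $h^{-1}\le C\langle y\rangle\rho$ and $\int h|\phi|^2\le C\langle y\rangle^{-1}\|\phi\|_*^2$. The latter is a consequence of Hardy's inequality and $\langle y\rangle\le C\rho(1+|x_i-y|)$. For the second weight use $h\le1/r$ and $h^{-1}\le r\rho$.

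Fix a constant $B$. Let $t,e\in\C$ with $|e-E_*|\le B|t|$, and put $L_j=H_j(t)-e$. Let $\delta\ge0$, and let $\omega$ be a complex number with
$$
|\omega|=1\,,\qquad\gamma:=\re\omega>0\,.
$$
We say that \emph{condition $(C_j)$ holds} if there are an orthonormal basis $\phi_a^0$ of $\cE_j$, anti-symmetric functions $\phi_a,\tilde\phi_a$ and numbers $|\mu_a|\le1$ such that
\begin{gather*}
\|\phi_a-\phi^0_a\|_*+\|\tilde\phi_a-\phi^0_a\|_*\le B|t|\,,\qquad\re(\omega\mu_a)\ge\gamma|\mu_a|\,,\\
\|\rho(L_j\phi_a-\mu_a\phi_a^0)\|+\|\rho(L_j^*\tilde\phi_a-\bar\mu_a\phi_a^0)\|\le B|t|\,|\mu_a|+\delta\,.
\end{gather*}
Constants below may depend on $B$, but not on $t,e,\omega,\delta$.

\begin{lem}[Operator inequality]\label{opineq}
Let $n\le k\le N$. Then $\cE_k$ is a finite-dimensional subspace of $\cS$, and there are $c,C>0$ with the following property. If $|t|\le c\gamma$ and $(C_j)$ holds for $n\le j<k$, then there is an operator $\cM$ with $\tn{\cM-1}\le C|t|$ such that, for all anti-symmetric $u\in H^2$,
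\begin{equation}\label{eq:op}
\re\,\omega\langle\cM u,(L_k+\Pi_k)u\rangle\ge c\gamma[u]^2-C\delta\|u\|^2\,.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $k$. Note that
\begin{equation}\label{eq:pert}
|\langle u,(L_k-A_k)u\rangle|\le C|t|\,\|u\|_{H^1}^2\,.
\end{equation}
For $k=n$ the eigenvalue $E_*$ is discrete, its eigenfunctions decay exponentially, and $A_n+\Pi_n\ge c(1-\Delta)$. So we can take $\cM=1$. Let $k>n$ and assume the lemma for $k-1$.

\emph{Step 1: Removing the projection for $k-1$ electrons.} In this step $L=L_{k-1}$ and $\Pi=\Pi_{k-1}$, the operator $\cM$ is the multiplier for $k-1$, and $\phi_a,\tilde\phi_a,\mu_a$ are taken from $(C_{k-1})$. Since $\langle\phi_a^0,\phi_b\rangle=\delta_{ab}+O(t)$, every $u$ has a unique decomposition
$$
u=Pu+u^\perp\,,\qquad Pu=\sum_ac_a\phi_a\,,\qquad\Pi u^\perp=0\,.
$$
Put $\cM^\sharp u=\sum_ac_a\tilde\phi_a+\cM u^\perp$. By \eqref{eq:rankone}, $\tn P\le C$ and $\tn{\cM^\sharp-1}\le C|t|$. Letting $L$ act to the right or to the left, we obtain from $(C_{k-1})$
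$$
\langle\tilde\phi_a,L\phi_b\rangle=\mu_a\delta_{ab}+O\big(|t|\min\{|\mu_a|,|\mu_b|\}+\delta\big)\,.
$$
Since $\langle\phi_a^0,u^\perp\rangle=0$ and $|\langle\phi_a^0,\cM u^\perp\rangle|\le C|t|\,\|\rho^{-1/2}u^\perp\|$, we also have
$$
|\langle\tilde\phi_a,Lu^\perp\rangle|+|\langle\cM u^\perp,L\phi_a\rangle|\le C\big(|t|\,|\mu_a|+\delta\big)\|\rho^{-1/2}u^\perp\|\,.
$$
We combine these bounds with \eqref{eq:op} for $u^\perp$. The result is that $\re\,\omega\langle\cM^\sharp u,Lu\rangle$ is at least
$$
(\gamma-C|t|)\sum_a|\mu_a|\,|c_a|^2+(c\gamma-C|t|)[u^\perp]^2-C\delta\|u\|^2\,.
$$
Thus, if $|t|/\gamma$ is small,
\begin{equation}\label{eq:sharp}
\re\,\omega\langle\cM^\sharp u,L_{k-1}u\rangle\ge c\gamma[(1-P)u]^2-C\delta\|u\|^2\,.
\end{equation}

\emph{Step 2: Localization.} We use Proposition \ref{partition} with $z/U_c<\eta<n$, which is possible by \eqref{eq:cond}. Let $\cM_j$ be $\cM^\sharp$ acting on the particles other than $j$, let $\cM_0=\cM_J=1$, and define
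$$
\cM=\sum_\alpha\Lambda_\alpha\cM_\alpha\Lambda_\alpha\,.
$$
This operator preserves anti-symmetry, and $\tn{\cM-1}\le C|t|$. The commutator of $\Lambda_j$ and $L_k$, applied to $u$, is bounded pointwise by $C\rho^{-1}(|u|+|\nabla u|)$. Its scalar product with $(\cM_j-1)u_j$ is therefore $O(|t|[u]^2)$. Hence the IMS formula gives
\begin{equation}\label{eq:ims}
\langle\cM u,L_ku\rangle=\sum_\alpha\langle\cM_\alpha u_\alpha,L_ku_\alpha\rangle-\sum_\alpha\|u\nabla\Lambda_\alpha\|^2+O(|t|[u]^2)\,.
\end{equation}

For $\alpha=j$ we split
$$
L_k=L_{k-1}+p_j^2+\big((U_c+\sigma t)W_j-v(x_j)\big)\,.
$$
To the first term we apply \eqref{eq:sharp} for fixed $x_j$. The second contributes at least $(\gamma-C|t|)\|\nabla_ju_j\|^2$, since $\cM_j$ commutes with $\nabla_j$. By \eqref{eq:far}, for large $R$ we have $cW_j\le U_cW_j-v(x_j)\le CW_j$ on $\supp\Lambda_j$. Using the weight $h=W_j$ to estimate $\cM_j-1$, we see that the third term contributes at least $(c\gamma-C|t|)\langle u_j,W_ju_j\rangle$. Furthermore,
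$$
[u_j]^2\le\|\nabla_ju_j\|^2+2\int[(1-P)u_j(\cdot,x_j)]^2\,dx_j+C\|\langle x_j\rangle^{-1/2}u_j\|^2\,,
$$
where the last term accounts for $Pu_j$. Since $W_j\ge\eta/|x_j|$ on the support of $u_j$, we conclude that
\begin{equation}\label{eq:piece}
\re\,\omega\langle\cM_\alpha u_\alpha,L_ku_\alpha\rangle\ge c\gamma[u_\alpha]^2-C\delta\|u_\alpha\|^2
\end{equation}
for $\alpha=j$.

For $\alpha=J$, the bound \eqref{eq:gap}, the gap $E^{(n-1)}_{U_c}>E_*$ and the inequality $A_k\ge-\frac12\Delta-C$ give $\langle u_J,A_ku_J\rangle\ge c\|u_J\|^2_{H^1}$. By \eqref{eq:pert}, \eqref{eq:piece} holds again. For $\alpha=0$ we use \eqref{eq:pert} and $\|u_0\|_{H^1}^2\le CR[u]^2$. With \eqref{eq:imserr} and \eqref{eq:ims} we arrive at
\begin{equation}\label{eq:loc}
\begin{split}
\re\,\omega\langle\cM u,L_ku\rangle\ge{}&\gamma\langle u_0,A_ku_0\rangle+c\gamma\sum_{\alpha\ne0}[u_\alpha]^2\\
&-C\big(\gamma/R+R|t|\big)[u]^2-C\delta\|u\|^2\,,
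\end{split}
\end{equation}
with constants independent of $R$. Note also that $\sum_\alpha[u_\alpha]^2\ge[u]^2$.

\emph{Step 3: The case $t=0$.} For $t=\delta=0$ and $\omega=1$ the conditions $(C_j)$, $j<k$, hold trivially, and $\cM=1$. Taking $R$ large in \eqref{eq:loc} we find a ball $\mathcal B$ such that
\begin{equation}\label{eq:real}
\langle u,A_ku\rangle\ge c[u]^2-C\|u\|^2_{L^2(\mathcal B)}\,.
\end{equation}
Let $u$ be an anti-symmetric distributional solution of $A_ku=0$ with $[u]<\infty$. For smooth real compactly supported $g$ we have $\langle gu,A_kgu\rangle=\|u\nabla g\|^2$. Following Agmon \cite{Ag}, we take for $g$ a radial cutoff times $e^F$, where
\begin{equation}\label{eq:F}
F=\beta\Big(\frac{\rho}{1+\rho/r}\Big)^{1/2}\,,\qquad r\ge1\,,
\end{equation}
and $\beta>0$ is small. The cutoff can be removed, since $F$ is bounded and $[u]<\infty$. As $|\nabla F|^2\le\beta^2/\rho$, inequality \eqref{eq:real} yields, in the limit $r\to\infty$,
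$$
[e^{\beta\sqrt\rho}u]\le C\|u\|_{L^2(\mathcal B)}\,.
$$
By elliptic regularity $u\in\cE_k\cap\cS$. By Rellich's compactness theorem $\cE_k$ is finite-dimensional.

We claim that
\begin{equation}\label{eq:coerc}
\langle u,(A_k+\Pi_k)u\rangle\ge c[u]^2\,.
\end{equation}
Otherwise the left side tends to zero along a sequence with $[u]=1$. A subsequence has a weak limit, which is non-zero by \eqref{eq:real} and local compactness. Since $A_k\ge0$, the limit solves $A_ku=0$ and so lies in $\cE_k$. It is also orthogonal to $\cE_k$, a contradiction.

\emph{Step 4: Conclusion.} As $\cE_k\subset\cS$, we have $\|\Pi_k(u-u_0)\|\le CR^{-1}[u]$ and
$$
\re\,\omega\langle\cM u,\Pi_ku\rangle\ge\gamma\|\Pi_ku_0\|^2-C\big(\gamma/R+|t|\big)[u]^2\,.
$$
Add this to \eqref{eq:loc} and apply \eqref{eq:coerc} to $u_0$. Choosing first $R$ large and then $|t|/\gamma$ small, we obtain \eqref{eq:op}.
\end{proof}

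\section{Proof of Lemma \ref{reduction}}\label{sec:red}

The error $\delta$ in \eqref{eq:op} will come from channels which may be open. We close them by raising the potential far away. Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put $V_\epsilon=\epsilon\,\chi(\epsilon\rho)$.

\begin{lem}[Resolvent bound]\label{resolvent}
There are $c,C>0$ such that the following holds. Assume that $|t|\le c\gamma$, that $(C_j)$ holds for $n\le j<k$, and that $C\delta/\gamma\le\epsilon\le1$. Let $T=L_k+\Pi_k+V_\epsilon$. Then, for $0\le\beta\le c\gamma$ and anti-symmetric $u\in H^2$,
\begin{equation}\label{eq:res}
\|\rho^{-1/2}e^{\beta\sqrt\rho}u\|\le C\gamma^{-1}\|\rho^{1/2}e^{\beta\sqrt\rho}\,Tu\|\,.
\end{equation}
If $\epsilon>0$, then $T$ is invertible. If $\omega=1$, then \eqref{eq:res} also holds for $T+\tau$ with any $\tau\ge0$.
\end{lem}

\begin{proof}
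We have $\rho^{-1}+V_\epsilon\ge\epsilon/2$ and
$$
\re\,\omega\langle\cM u,V_\epsilon u\rangle\ge\gamma\langle u,V_\epsilon u\rangle-C|t|\epsilon\|u\|^2\,.
$$
Thus \eqref{eq:op} gives
\begin{equation}\label{eq:T}
\re\,\omega\langle\cM u,Tu\rangle\ge c\gamma\big([u]^2+\epsilon\|u\|^2\big)\,.
\end{equation}
The hypotheses are invariant under taking adjoints, so $T^*$ obeys a bound of the same form. This proves invertibility. For $\omega=1$, adding $\tau$ can only increase the left side of \eqref{eq:T}.

With $F$ from \eqref{eq:F} we have
$$
e^FTe^{-F}-T=2\nabla F\cdot\nabla+\Delta F-|\nabla F|^2+e^F\Pi_ke^{-F}-\Pi_k\,.
$$
Here $|\nabla_iF|\le\beta|x_i|\rho^{-3/2}$, $|\Delta F|\le C\beta\rho^{-3/2}$ and $\cE_k\subset\cS$. Hence
$$
\|\rho^{1/2}(e^FTe^{-F}-T)u\|\le C\beta[u]\,.
$$
Apply \eqref{eq:T} to $e^Fu$ and use $\|\rho^{-1/2}\cM e^Fu\|\le C[e^Fu]$. For small $\beta/\gamma$ this yields $\gamma[e^Fu]\le C\|\rho^{1/2}e^FTu\|$. Now let $r\to\infty$.
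\end{proof}

By elliptic regularity, \eqref{eq:res} also controls weighted $H^2$ norms with any smaller exponent $\beta$.

\begin{proof}[Proof of Theorem \ref{rellich}(i)]
Use Lemma \ref{resolvent} with $t=\delta=0$ and let $\epsilon\to0$. It follows that $(A_k+\Pi_k)u=f$ has a solution $u\in\cS$ whenever $e^{\beta\sqrt\rho}f\in L^2$ for some $\beta>0$. If $f\perp\cE_k$, then $u\perp\cE_k$ and $A_ku=f$.

We can therefore run the usual recursion of degenerate perturbation theory. Let $\Phi_0$ be the inclusion of $\cE_k$, and define matrices $\Gamma_l$ and maps $\Phi_l:\cE_k\to\cS\cap\cE_k^\perp$ by
$$
\Gamma_l=\sigma\Pi_kI\Phi_{l-1}\,,\qquad A_k\Phi_l=-\sigma I\Phi_{l-1}+\sum_{i=1}^l\Phi_{l-i}\Gamma_i\,.
$$
The corresponding series satisfy $(A_k+\sigma tI)\hat\Phi=\hat\Phi\hat\Gamma$. In adjoints and scalar products of formal series we treat $t$ as real. If $\hat\Phi$ is replaced by $\hat\Phi(\hat\Phi^*\hat\Phi)^{-1/2}$, then $\hat\Gamma$ becomes Hermitian.

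A Hermitian matrix over $\C[[t]]$ can be diagonalized by a formal unitary matrix. Indeed, either it is scalar, or the eigenspaces of its first non-scalar coefficient can be decoupled order by order, and one continues with the smaller blocks. Diagonalizing $\hat\Gamma$ proves (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
We suppress the index $j$ and write
$$
\hat\lambda_a-\hat e=b_at^{m_a}+\dots\,,\qquad b_a>0\,,
$$
in case (A). In case (B) we put $m_a=\infty$. Let $e_s$ be the extensions of $e$.

\emph{Step 1: Finite levels.} Let $m$ be the integer with $m<s\le m+1$, and let $t\in\Sigma_s$. We verify $(C_j)$ at the energy $e_s(t)$. Let $\phi_a$ and $\tilde\phi_a$ be the Taylor polynomial of $\hat\phi_a$ of degree $m$, evaluated at $t$ and at $\bar t$. Put $\mu_a=b_at^{m_a}$ if $m_a\le m$, and $\mu_a=0$ otherwise. Finally let
$$
\omega=e^{-{\rm i}m(\arg t)/2}\,,\qquad\gamma=\cos\big(\tfrac m2\arg t\big)\,,\qquad\delta=C|t|^{m+1}\,.
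$$
For $\mu_a\ne0$ the argument of $\omega\mu_a$ is at most $\frac m2|\arg t|$ in absolute value, so $\re(\omega\mu_a)\ge\gamma|\mu_a|$. The other two requirements follow from the formal eigenvalue equation and from (Q3) for $e_s$.

If $s=m+1$, then $\gamma\ge c$ on $\Sigma_s$, and we put $\epsilon_s=C_s|t|^{m+1}$ with a large constant $C_s$. If $s=m+\frac16$, then $\gamma\ge c|t|^{1/6}$, and we put $\epsilon_s=|t|^{m+1/2}$. In both cases Lemma \ref{resolvent} applies for small $|t|$, and
\begin{equation}\label{eq:gain}
\gamma\,\epsilon_s^{-1/2}\ge c|t|^{-s/2}\,.
\end{equation}
We define
$$
T_s=H_k(t)-e_s(t)+\Pi_k+V_{\epsilon_s}\,,\qquad\Psi_s=T_s^{-1}|_{\cE_k}\,,\qquad G_s=1-\Pi_k\Psi_s\,.
$$
These are $C^1$ functions of $t$. By \eqref{eq:res} with $\beta=c\gamma$ and by \eqref{eq:gain},
\begin{equation}\label{eq:tail}
\|\rho^{1/2}\Psi_s\|\le|t|^{-C}\,,\qquad\|1_{\{\rho\ge1/\epsilon_s\}}\rho^{1/2}\Psi_s\|=O_s\,.
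\end{equation}

\emph{Step 2: The level $s=\infty$.} Choose $m\ge1$ at least as large as all finite $m_a$, and work in a sector in which $m|\arg t|<\pi/2$. In case (A) we use the data of Step 1. In case (B) we take $\phi_a=\phi(t)$, $\tilde\phi_a=\phi(\bar t)$ and $\mu_a=0$. Now $(C_j)$ holds with $\delta=0$ and $\gamma\ge c$.

Thus $T^\epsilon=H_k(t)-e(t)+\Pi_k+V_\epsilon$ is invertible for every $0<\epsilon\le1$. Since $V_\epsilon$ is supported in $\{\rho\ge1/\epsilon\}$, the resolvent identity and \eqref{eq:res} show that $(T^\epsilon)^{-1}|_{\cE_k}$ converges as $\epsilon\to0$. The convergence is uniform in $t$ and holds in an $H^2$ norm with weight $e^{\beta\sqrt\rho}$. The limit $\Psi=\Psi_\infty$ is holomorphic in $t$. We put $T_\infty=T^0$ and $G=G_\infty=1-\Pi_k\Psi$.

The identity $T_\infty\Psi=1$ on $\cE_k$ is the first assertion in \eqref{eq:PsiG}. The second follows by applying \eqref{eq:res} to $\Psi\varphi-\varphi$. If $t>0$ and $H_k(t)\psi=(e(t)-\tau)\psi$ with $\tau\ge0$, then $(T_\infty+\tau)\psi=\Pi_k\psi$, and \eqref{eq:res} gives \eqref{eq:mass}.

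\emph{Step 3: Verification of (Q1)--(Q3).} We have
$$
\bar\partial G_s=\Pi_kT_s^{-1}(\bar\partial T_s)\Psi_s\,,\qquad T_{s'}(\Psi_s-\Psi_{s'})=(T_{s'}-T_s)\Psi_s\,.
$$
For $s<s'\le\infty$ and small $|t|$, each of $\bar\partial T_s$ and $T_{s'}-T_s$ is the sum of a number of size $O_s$ and a bounded function supported in $\{\rho\ge1/\epsilon_s\}$. Hence (Q1) and (Q2) follow from \eqref{eq:tail} and from \eqref{eq:res} with $\beta=0$. Negative powers of $|t|$ are absorbed into $O_s$.

The equation $(H_k(t)-\hat e+\Pi_k)\hat\Psi=1$ on $\cE_k$ has a formal solution $\hat\Psi=1+O(t)$ with coefficients in $\cS$. Since $\epsilon_s\le C|t|$, its Taylor polynomial $\Psi^l$ of degree $l$ satisfies
$$
\|\rho^{1/2}(T_s\Psi^l-1)\|=O(|t|^{l+1})\,.
$$
So $G_s=1-\Pi_k\Psi^l+O(|t|^l)$ by \eqref{eq:res}. This is (Q3), with $\hat G=1-\Pi_k\hat\Psi$.

Taking the scalar product of $(H_k(t)-\hat e)\hat\Psi=\hat G$ with $\hat\phi_{k,a}$ gives \eqref{eq:factor}, where
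$$
X_{ab}=\langle\hat\phi_{k,a},\phi^0_{k,b}\rangle\,,\qquad Y_{ab}=\langle\hat\phi_{k,a},\hat\Psi\phi^0_{k,b}\rangle\,.
$$
For $e=p+t^M\xi$ we take $e_s=e$. The numbers $b_a$ and $m_a$ do not depend on $\xi$, and $\epsilon_s$ and all constants can be chosen independently of it. This proves the last assertion.
\end{proof}

\section{Proof of Lemma \ref{unique}}\label{sec:unique}

We show by induction over the levels that
\begin{equation}\label{eq:small}
f_s=O_s\qquad\text{for}\quad s|\arg t|\le\pi\,.
\end{equation}

For $s=1$ we apply the Cauchy--Pompeiu formula in a small fixed disc to $t^{-l}f_1$, which is continuous at $0$ because $\hat f=0$. Since $\sup_\tau|\tau|^{-l}e^{-c|\tau|^{-1/2}}\le(Cl)^{2l}$, we obtain $|f_1(t)|\le(Cl)^{2l}|t|^l$ for all $l\ge1$ in the disc of half the radius. Choosing $l$ to be a small multiple of $|t|^{-1/2}$ gives \eqref{eq:small}.

Assume \eqref{eq:small} for $s_-$. Put $w=t^{-s_-/2}$, $\kappa=s/s_--1$ and $g(w)=f_s(t)$. Then $g$ is defined for large $|w|$ with $|\arg w|<\frac\pi2-\frac12|w|^{-2\kappa}$. By the induction hypothesis, (Q2) and (Q1),
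$$
|g(w)|\le Ce^{-2c|w|}\,,\qquad|\bar\partial g(w)|\le Ce^{-2c|w|^{1+\kappa}}
$$
for some $c>0$. For large $r$ the domain of $g$ contains
$$
\Omega_r=\big\{|w|\ge r\,,\ \re w\ge r^{-\kappa}|w|\big\}\,.
$$
Consider $g_r(w)=e^{cr^\kappa w}g(w)$. On the two boundary rays of $\Omega_r$ we have $|g_r|\le Ce^{-c|w|}$, and on the boundary arc $|g_r|\le Ce^{cr^{1+\kappa}}$. Throughout $\Omega_r$ we have $|\bar\partial g_r|\le Ce^{-c|w|^{1+\kappa}}$. These constants do not depend on $r$.

The function $g_r$ grows at most exponentially, and $\Omega_r$ has opening less than $\pi$. Choose $a>1$ so close to $1$ that $\re w^a/|w|^a$ has a positive lower bound on $\Omega_r$. We apply the Cauchy--Pompeiu formula in $\Omega_r$ to $g_r(w)e^{-\epsilon w^a}$ and let $\epsilon\to0$. This gives
$$
|g_r(w)|\le Cr\,e^{cr^{1+\kappa}}\qquad\text{if }w\in\Omega_r\text{ and }\operatorname{dist}(w,\partial\Omega_r)\ge1\,.
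$$
If $s|\arg t|\le\pi$, then $\re w$ is comparable to $|w|$, and for large $|w|$ we may take $r=\frac12\re w$. We find $|g(w)|\le Cr\,e^{-cr^{1+\kappa}}$. Since $|w|^{1+\kappa}=|t|^{-s/2}$, this is \eqref{eq:small}.

Finally choose $s$ so large that all small $t\ne0$ with $s|\arg t|\le\pi$ lie in $\Sigma_\infty$. By \eqref{eq:small} and (Q2), $f$ is a holomorphic function of $w=t^{-s/2}$ in a half-plane $\re w\ge r$, and it is bounded there by $Ce^{-c|w|}$. The Poisson integral of $\log|f|$ over the boundary is $-\infty$, so $f=0$. \qed

\section{Proof of Theorem \ref{many}}\label{sec:many}

On a distant charged sphere electrons behave classically, and two antipodal electrons screen only half a charge from each other. When the inner system gives up one electron, the sphere can therefore gain two. We iterate this effect. A classical limit at large distances was used in \cite{DLN} to disprove convexity in $N$ for molecules.

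Fix $N$. For given $U$ we say that $\nu$ \emph{saturates at $n$} if $nU>z$, if $E_U^{(n)}<E_U^{(n-1)}$, and if for some $c>0$
\begin{equation}\label{eq:sat}
H_U^{(k)}-E_U^{(k-1)}\ge c/\rho\qquad\text{for}\ n<k\le N\,.
\end{equation}
In that case $E^{(k)}_U=E_U^{(n)}$ for $n\le k\le N$.

\begin{lem}[Adding a sphere]\label{shell}
Let $\nu$ saturate at $n<N$. Let $\tilde\nu$ be obtained by adding a charge $b>0$, spread uniformly over $\{|x|=D\}$, and put $\theta=(z+b)/U-n$. For all large $D$, the measure $\tilde\nu$ saturates at
$$
n\ \text{ if }\theta<0\,,\qquad n+1\ \text{ if }0<\theta<\tfrac12\,,\qquad n+2\ \text{ if }\tfrac12<\theta<1\,.
$$
\end{lem}

\begin{proof}
We omit the subscript $U$, write $E_*=E^{(n)}$, and mark quantities belonging to $\tilde\nu$ with a tilde. The sphere adds $b/\max\{|x|,D\}$ to $v$. Let $\tilde n$ be the asserted number. Clearly $\tilde nU>z+b$.

We first prove \eqref{eq:sat} for $\tilde n<k\le N$. In all three cases $\theta<(k-1-n)/2$. So we can use Proposition \ref{partition} with
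$$
(z+b)/U<\eta<(k+n-1)/2\,.
$$
By \eqref{eq:far}, on functions $u_j$ we have
$$
\tilde H^{(k)}-\tilde E^{(k-1)}\ge UW_j-\tilde v(x_j)\ge c/\rho
$$
for large $R$, uniformly in $D$. On the other pieces we use
$$
\tilde H^{(k)}-\tilde E^{(k-1)}\ge H^{(k)}-E_*-kb/D\,.
$$
This is at least $c-kb/D$ on $u_J$, by \eqref{eq:gap}, and at least $c/\rho-kb/D$ on $u_0$, by \eqref{eq:sat} for $\nu$. Choose $R$ so large that the error \eqref{eq:imserr} is absorbed, and then take $D\gg R$.

It remains to show that $\tilde E^{(\tilde n)}<\tilde E^{(\tilde n-1)}$. For $\theta<0$ this holds because the energies change by $O(1/D)$. For $0<\theta<\frac12$ it is Zhislin's theorem. Let $\theta>\frac12$, put $Q=nU-z>0$, and fix a small $\epsilon>0$.

We use Proposition \ref{partition} with $k=n+1$ and $\eta$ close to $n$. For large $R$, the operator $H^{(n+1)}-E_*$ minus the localization error is at least $(Q-\epsilon)/|x_j|$ on $u_j$. On the other pieces it is at least a positive constant. With $|x|_\infty=\max_i|x_i|$ it follows that, for large $D$,
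$$
H^{(n+1)}-E_*\ge\frac{Q-\epsilon}{\max\{|x|_\infty,D\}}\,.
$$
We keep the potential of the sphere for the outermost electron and bound it by $b/D$ for the others. Since $b-Q=\theta U$, this gives
$$
\tilde E^{(n+1)}\ge E_*-\frac{nb+\theta U+\epsilon}{D}\,.
$$

For an upper bound on $\tilde E^{(n+2)}$, cut off a ground state of $H^{(n)}$ at radius $D^{2/3}$. Add two electrons in smooth wave packets of width $D^{2/3}$ around antipodal points of the sphere, and anti-symmetrize. The three supports are disjoint, and the extra kinetic energy is $O(D^{-4/3})$. Hence
$$
\tilde E^{(n+2)}\le E_*-\frac{nb+2\theta U-U/2+o(1)}{D}\,.
$$
For $\epsilon<(\theta-\frac12)U$ and large $D$ this is smaller than $\tilde E^{(n+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Choose $2<U_1<\dots<U_{N-1}$ with $U_{N-1}/U_1<1+\frac1{4N}$, and put
$$
z_l=\big(l+\tfrac12\big)\frac{U_l+U_{l+1}}2\,,\qquad1\le l\le N-2\,.
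$$
Then $1<z_1<z_2<\dots$ and $l<z_l/U_i<l+1$ for all $i$. Moreover, $z_l/U_i>l+\frac12$ for $i\le l$, and $z_l/U_i<l+\frac12$ for $i>l$.

We construct measures $\nu_l$, $0\le l\le N-2$, with the following property. At the coupling $U_i$, the measure $\nu_l$ saturates at $l+2$ if $i\le l$ and $l-i$ is even, and it saturates at $l+1$ otherwise.

Let $\nu_0=\delta_0$. Since $U_i>2$, Lieb's theorem \cite{Li} shows that there is no ground state with $k\ge2$ electrons. By the HVZ theorem and \eqref{eq:coerc}, $\nu_0$ saturates at $1$.

Given $\nu_{l-1}$, add a sphere which raises the total charge to $z_l$. Take its radius so large that Lemma \ref{shell} applies at all the $U_i$. There are three cases.
\begin{itemize}
\item If $i<l$ and $l-i$ is odd, then $n=l+1$ and $\theta<0$. So $\nu_l$ saturates at $l+1$.
\item If $i\le l$ and $l-i$ is even, then $n=l$ and $\frac12<\theta<1$. So $\nu_l$ saturates at $l+2$.
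\item If $i>l$, then $n=l$ and $0<\theta<\frac12$. So $\nu_l$ saturates at $l+1$.
\end{itemize}
This completes the induction.

For $\nu=\nu_{N-2}$ we conclude that $U_i\in\cU^{(N)}$ if and only if $N-i$ is even. All small $U$ belong to $\cU^{(N)}$ as well, by Zhislin's theorem. Hence $\cU^{(N)}$ has at least $\lfloor N/2\rfloor$ components.
\end{proof}

\end{document}
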